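# A short proof of the node-private graphon estimation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borgs, Chayes and Smith showed that a bounded graphon can be estimated from one sparse random graph under node differential privacy. We give a short, self-contained proof of their theorem, for the same algorithm and with the same leading constants. It consists of four elementary estimates and one application of an inner-product inequality. The argument also improves their fourth-root error term to a square root, and does not need the average degree to be logarithmic.

## 1. Statement and background

### The model

Let $W:[0,1]^2\to[0,\Lambda]$ be symmetric and measurable with $\int W=1$, and let $0<\rho\le 1/\Lambda$. In particular $\Lambda\ge1$ and $\rho\le1$.

Draw $x_1,\dots,x_n$ independently and uniformly from $[0,1]$, and put $H_{ij}=W(x_i,x_j)$. Let $Q$ be $\rho H$ with its diagonal set to zero. Given the $x_i$, join each pair $i<j$ independently with probability $Q_{ij}$. We observe the adjacency matrix $A$ of this graph.

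Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2([0,1]^2)$. We identify a square matrix with a step function on equal intervals. Thus $\langle M,N\rangle=n^{-2}\sum_{i,j}M_{ij}N_{ij}$ for $n\times n$ matrices. The loss is
$$\delta_2(W,V)=\inf_\phi\|W^\phi-V\|,\qquad W^\phi(x,y)=W(\phi(x),\phi(y)),$$
where $\phi$ ranges over measure-preserving bijections of $[0,1]$. The *approximation error* and the *sampling error* are
$$\alpha_k=\min_{B\in\mathbb R^{k\times k}}\|B-W\|,\qquad \gamma_n=\min_\sigma\|H^\sigma-W\|,$$
where $H^\sigma$ ranges over the relabellings of $H$. They are called $\epsilon_k^{(O)}(W)$ and $\epsilon_n(W)$ in [1].

The vertex set $[n]$ is public. Two graphs are *neighbours* if they differ only in edges at one vertex; for example, all edges at that vertex may be removed. An algorithm is *$\varepsilon$-node-private* if passing to a neighbouring input changes the probability of every output event by a factor of at most $e^\varepsilon$.

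### The algorithm

An *equipartition* is a map $\pi:[n]\to[k]$ whose class sizes differ from $n/k$ by less than $1$. For a $k\times k$ matrix $B$, put $(B_\pi)_{ij}=B_{\pi(i)\pi(j)}$. Let $\mathcal B_\mu$ be the set of $k\times k$ matrices whose entries are multiples of $1/n$ in $[0,\mu]$. (One may also require symmetry; nothing below changes.) Define the score
$$s(M;A)=2\langle A,M\rangle-\|M\|^2=\|A\|^2-\|A-M\|^2 .$$

Algorithm 1 of [1] has parameters $\varepsilon,\lambda,k$ and runs as follows.

1. Let $\hat\rho$ be the edge density $\binom n2^{-1}\sum_{i<j}A_{ij}$ plus independent Laplace noise of scale $4/(n\varepsilon)$. Put $\mu=\lambda\hat\rho$, $d=\mu n$ and $\Delta=4\mu^2/n$.

2. For each $B\in\mathcal B_\mu$ and each equipartition $\pi$, take a *nondecreasing Lipschitz extension* $\hat s(B,\pi;\cdot)$ of the score. This is any function on graphs with the following properties.
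   - **(E1)** $\hat s(B,\pi;A)\le s(B_\pi;A)$, with equality if $A$ has maximum degree at most $d$.
   - **(E2)** Adding edges never decreases $\hat s$. Deleting all edges at one vertex decreases it by at most $\Delta$.

3. Put $\hat s(B;A)=\max_\pi\hat s(B,\pi;A)$. Sample $\hat B\in\mathcal B_\mu$ with probability proportional to $\exp\big(\varepsilon\hat s(B;A)/(4\Delta)\big)$, and output $(\hat\rho,\hat B)$.

The estimate of $W$ is $\hat W=\hat B/\hat\rho$. If $\hat\rho\le0$, we skip steps 2 and 3 and set $\hat B=\hat W=0$.

### Previous results

**Theorem A** (Borgs–Chayes–Smith [1, Lemma 3 and Theorem 1]). *The algorithm is $\varepsilon$-node-private. Suppose that*
$$\rho n\ge6\log n,\qquad 8\Lambda\le\lambda\le\sqrt n,\qquad 2\le k\le\min\{n\sqrt{\rho/2},\,e^{\rho n/2}\},$$
*and that $\varepsilon=O(\log n)$. Then*
$$\delta_2(W,\hat W)\le\alpha_k+2\gamma_n+O_P\!\left(\sqrt[4]{\frac{\lambda^2\log k}{\rho n}}+\lambda\sqrt{\frac{k^2\log n}{n\varepsilon}}+\frac{\lambda}{n\rho\varepsilon}\right).\tag{1}$$

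The condition on $\varepsilon$ is implicit in [1]. It is used in the step $k^2/n\le k^2\log n/(n\varepsilon)$ in the proof of Theorem 5 there. Section 4 shows that (1) is false if $\varepsilon$ is unrestricted.

Klopp, Tsybakov and Verzelen [3] found the sharp rates for non-private least squares. Borgs, Chayes, Smith and Zadik [2] then reanalysed the algorithm above and improved the fourth root in (1) to $\sqrt{\lambda\log k/(\rho n)}$. Their bound is in mean square. It has unspecified constants in front of the approximation and sampling errors, and still assumes $\rho n>6\log n$.

Chen, Ding, d'Orsi, Hua, Liu and Steurer [4] gave a different algorithm, based on sum-of-squares, that runs in polynomial time for fixed $k$ and does not need logarithmic degree. Its squared error has $k/(\rho n)$ in place of $\log k/(\rho n)$.

### What is new

We prove the following strengthening of Theorem A. Throughout, $\lesssim$ hides only absolute constants.

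**Theorem B.** *For every $\varepsilon>0$ the algorithm is $\varepsilon$-node-private. If $\rho n\ge1$, $4\Lambda\le\lambda\le\sqrt n$ and $2\le k\le n$, then*
$$\mathbb E\big(\delta_2(W,\hat W)-\alpha_k-2\gamma_n\big)_+\lesssim R+R',$$
*where*
$$R=\sqrt{\frac{\lambda\log k}{\rho n}}+\lambda\sqrt{\frac{k^2\log n}{n\varepsilon}}+\frac{\lambda}{n\rho\varepsilon},\qquad R'=\lambda\sqrt{\frac kn}+\sqrt{\frac{\lambda k^2\log n}{\rho n^2}}.$$

If $\varepsilon\le\min\{k\log n,\lambda\rho n\}$, each term of $R'$ is at most the middle term of $R$, so $R'$ can be dropped. In that range we obtain the rate of [2] (in first moment) together with the constants $1$ and $2$ of [1], with no logarithmic degree condition.

The main contribution is the proof. The proof in [1] first establishes an oracle inequality for the matrix $Q$. It then bounds $\|\hat B\|$ in order to change the normalisation from $\rho$ to $\hat\rho$, and finally transfers both the loss and the oracle error from the matrix to $W$. Three observations shorten this route.

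- **Aim directly at $\hat\rho W$.** We treat all of $A-\hat\rho W$ as noise. The edge randomness, the sampling error and the density error then enter a single inequality additively. The intermediate matrix theorems, the matrix oracle error and the bound on $\|\hat B\|$ all disappear.
- **Use the algorithm's own grid.** A union bound over pairs of candidates gives the square-root rate without any covering argument. It also lets the comparison candidate depend on the data.
- **Let some degrees be large.** A variance bound shows that the Lipschitz extension loses little. This replaces the maximum-degree estimate, which is the source of the condition $\rho n\ge6\log n$.

The tools are standard. Section 2 is the usual argument for the Laplace and exponential mechanisms [5, 6], with an integral version of the extension in [7]. The lemma in Section 3 is a form of the "basic inequality" for least squares [8]. An oracle inequality with leading constant one for non-private block least squares appears in [9], and truncation of high-degree vertices appears in [7]. We invoke no result from any of these papers.

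## 2. Privacy

An extension as in step 2 exists: let $\hat s(B,\pi;A)$ be the maximum of $s(B_\pi;A')$ over subgraphs $A'$ of $A$ with maximum degree at most $d$. This is nondecreasing in $A$, and (E1) holds because $B\ge0$. Deleting the edges at one vertex from an optimal $A'$ changes at most $2d$ entries, and so costs at most $4d\mu/n^2=\Delta$. This gives (E2).

Now take any extension, and two graphs that differ only at a vertex $v$. Their edge densities differ by at most $2/n$, so the probability density of $\hat\rho$ changes by a factor of at most $e^{\varepsilon/2}$.

Fix $\hat\rho>0$. By (E2), both values of $\hat s(B,\pi;\cdot)$ lie in $[z,z+\Delta]$, where $z$ is the value after all edges at $v$ are deleted. Hence each weight in step 3 changes by a factor of at most $e^{\varepsilon/4}$, and so does the sum of the weights. The three factors multiply to $e^\varepsilon$. $\square$

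## 3. Accuracy

### 3.1 An inner-product inequality

**Lemma.** *Let $A,U,M,N$ lie in a real inner product space, and let $a,b,c\ge0$. If*
$$\|A-M\|^2\le\|A-N\|^2+b\qquad\text{and}\qquad\langle A-U,M-N\rangle\le a\|M-N\|+c,$$
*then $\|M-U\|\le\|N-U\|+2a+\sqrt{b+2c}$.*

*Proof.* Put $u=\|M-U\|$ and $v=\|N-U\|$. Since $\|M-N\|\le u+v$,
$$u^2-v^2=\|A-M\|^2-\|A-N\|^2+2\langle A-U,M-N\rangle\le b+2a(u+v)+2c.$$
Equivalently, $(u-a)^2\le(v+a)^2+b+2c$. Take square roots. $\square$

### 3.2 Four estimates

Put $\eta=|\hat\rho/\rho-1|$. If $\eta\le\frac12$, then $\mathcal B_\mu\subseteq\mathcal B_{2\lambda\rho}$. Since $n\ge\lambda^2\ge16$,
$$|\mathcal B_{2\lambda\rho}|\le(1+2n^{3/2})^{k^2}\le n^{2k^2}.$$

**(a) The density.** Each edge indicator has mean $\rho$ and variance at most $\rho$. It is independent of the indicators of disjoint pairs. Its covariance with each of the remaining $2(n-2)$ indicators is at most $\mathbb E\,Q_{ij}Q_{il}\le\Lambda\rho^2$. The Laplace noise has variance $32/(n\varepsilon)^2$. Using $\rho n\ge1$, we get
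$$\mathbb E\eta^2\le\frac{\rho+2(n-2)\Lambda\rho^2}{\binom n2\rho^2}+\frac{32}{(n\rho\varepsilon)^2}\le\frac{6\Lambda}n+\frac{32}{(n\rho\varepsilon)^2}.$$
Also $\mathbb E\|Q\|^2\le\Lambda\rho^2$. Since $1\le\Lambda\le\lambda\le\sqrt n$ and $\min\{1,y^2\}\le y$ for $y\ge0$, the Markov and Cauchy–Schwarz inequalities give
$$\lambda\,\mathbb P(\eta>\tfrac12)+\mathbb E\,\frac{\eta\|Q\|}{\rho}\lesssim\frac\lambda{\sqrt n}+\frac\lambda{n\rho\varepsilon}.\tag{2}$$

**(b) The edge noise.** Let $\mathcal M$ be the deterministic set of all $B_\pi$ with $B\in\mathcal B_{2\lambda\rho}$ and $\pi$ an equipartition. Put
$$L=n\log k+2k^2\log n,\qquad r=2\sqrt{\lambda\rho L}/n,$$
so that $|\mathcal M|\le e^L$. We claim that with probability at least $1-e^{-L}$,
$$\langle A-Q,M-N\rangle\le4r\big(\|M-N\|+r\big)\qquad\text{for all }M,N\in\mathcal M.\tag{3}$$

Condition on the $x_i$, fix $D=M-N$, and write
$$X=\frac{L\langle A-Q,D\rangle}{r(\|D\|+r)}=\sum_{i<j}w_{ij}(A_{ij}-Q_{ij}),\qquad w_{ij}=\frac{L(D_{ij}+D_{ji})}{n^2r(\|D\|+r)}.$$
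The summands are independent and centred, and
$$|w_{ij}|\le\frac{4\lambda\rho L}{n^2r^2}=1,\qquad\operatorname{Var}X\le\Lambda\rho\sum_{i<j}w_{ij}^2\le\frac{2\Lambda\rho L^2}{n^2r^2}\le L.$$
Since $e^y\le1+y+y^2$ for $|y|\le1$, we have $\mathbb Ee^X\le e^{\operatorname{Var}X}\le e^L$. Hence $\mathbb P(X>4L)\le e^{-3L}$. A union bound over at most $e^{2L}$ pairs proves the claim.

**(c) The extension.** Put $\tau=\Lambda\rho n$, and let $T$ be the sum of those vertex degrees that exceed $2\tau$. Given the $x_j$, the degree $d_i$ has mean $m_i\le\tau$ and variance at most $\tau$. If $d_i>2\tau$, then $d_i-m_i\ge\max\{\tau,d_i/2\}$, so $d_i\le2(d_i-m_i)^2/\tau$. Therefore
$$\mathbb ET\le2n.\tag{4}$$

Delete all edges at vertices of degree greater than $2\tau$, and call the result $A'$. At most $T$ edges are deleted. If $\eta\le\frac12$, then $d\ge2\tau$, so (E2) and (E1) give, for all $B\in\mathcal B_\mu$ and all $\pi$,
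$$\hat s(B,\pi;A)\ge\hat s(B,\pi;A')=s(B_\pi;A')\ge s(B_\pi;A)-4\mu T/n^2.\tag{5}$$

**(d) The random selection.** Condition on $A$ and $\hat\rho$, with $\eta\le\frac12$, and put
$$t=\frac{12\Delta k^2\log n}{\varepsilon}=\frac{48\mu^2k^2\log n}{n\varepsilon}.$$
A matrix $B$ for which $\hat s(B;A)$ is more than $t$ below the maximum is selected with probability at most $e^{-\varepsilon t/(4\Delta)}=n^{-3k^2}$. There are at most $n^{2k^2}$ candidates. So with probability at least $1-1/n$,
$$\hat s(\hat B;A)\ge\max_{B\in\mathcal B_\mu}\hat s(B;A)-t.\tag{6}$$

### 3.3 Proof of the error bound in Theorem B

Let $\mathcal G$ be the event that $\eta\le\frac12$ and that (3) and (6) hold. Both $W$ and $\hat W$ take values in $[0,\lambda]$, so $\delta_2(W,\hat W)\le\lambda$ always. By (a), (b) and (d), the complement of $\mathcal G$ contributes at most $\lambda\mathbb P(\mathcal G^c)\lesssim R+R'$ to the expectation. From now on we work on $\mathcal G$.

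Assign the vertices to the $n$ equal intervals of $[0,1]$ in an order that makes $\|H-W\|=\gamma_n$. This does not affect inner products between $n\times n$ matrices. An equipartition is now a function on $[0,1]$.

For $f:[0,1]\to[k]$, write $B_f(x,y)=B_{f(x)f(y)}$. If $f$ and $g$ differ on a set of measure at most $k/n$, then $B_f$ and $B_g$ differ on a set of measure at most $2k/n$. In that case
$$\|B_f-B_g\|\le\mu\sqrt{2k/n}\qquad\text{for all }B\in\mathcal B_\mu.\tag{7}$$

**Choosing the vectors.** Let $U=\hat\rho W$. Let $M=\hat B_{\hat\pi}$, where $\hat\pi$ attains the maximum defining $\hat s(\hat B;A)$.

To choose $N$, let $g(x)=\lceil kx\rceil$ on $(0,1]$, and let $K$ be the matrix of averages of $W$ over the corresponding $k^2$ squares. Then $\|K_g-W\|=\alpha_k$, and the entries of $K$ lie in $[0,\Lambda]$. Round the entries of $\hat\rho K$ down to multiples of $1/n$ to get $B^*\in\mathcal B_\mu$.

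Let $\pi^*$ give each vertex the value of $g$ at the right endpoint of its interval. Class $j$ has $\lfloor jn/k\rfloor-\lfloor(j-1)n/k\rfloor$ vertices, so $\pi^*$ is an equipartition. It differs from $g$ on fewer than $k$ of the $n$ intervals. Put $N=B^*_{\pi^*}$. By (7),
$$\|N-U\|\le\hat\rho\,\alpha_k+1/n+\mu\sqrt{2k/n}.\tag{8}$$

**The first hypothesis of the lemma.** By (E1), (6) and (5), every $B\in\mathcal B_\mu$ and every equipartition $\pi$ satisfy
$$s(M;A)\ge\hat s(\hat B;A)\ge\hat s(B,\pi;A)-t\ge s(B_\pi;A)-b,\qquad b=t+4\mu T/n^2.\tag{9}$$
In particular, $\|A-M\|^2\le\|A-N\|^2+b$.

**The second hypothesis.** Write $A-U=(A-Q)+(Q-U)$. Since $M,N\in\mathcal M$, (3) and Cauchy–Schwarz give the second hypothesis with
$$a=4r+\|Q-U\|,\qquad c=4r^2.$$
The matrices $Q/\rho$ and $H$ differ only on the diagonal, so
$$\|Q-U\|\le\eta\|Q\|+\hat\rho\,\|Q/\rho-W\|\le\eta\|Q\|+\hat\rho\,\gamma_n+\hat\rho\Lambda/\sqrt n.\tag{10}$$

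**Conclusion.** Each class of $\hat\pi$ has measure within $1/n$ of $1/k$. Move subintervals of total length at most $k/n$ from the larger classes to the smaller ones, to obtain a map $f$ whose classes all have measure $1/k$. Then $\hat B_f$ is a measure-preserving rearrangement of the step function $\hat B$. By (7) and the lemma,
$$\hat\rho\,\delta_2(W,\hat W)\le\|\hat B_f-U\|\le\mu\sqrt{2k/n}+\|N-U\|+2a+\sqrt{b+2c}.$$

Insert (8) and (10), note that $1/n\le r$, and divide by $\hat\rho\ge\rho/2$. This gives
$$\delta_2(W,\hat W)-\alpha_k-2\gamma_n\lesssim\lambda\sqrt{\frac kn}+\frac r\rho+\lambda\sqrt{\frac{k^2\log n}{n\varepsilon}}+\frac{\eta\|Q\|}\rho+\sqrt{\frac{\lambda T}{\rho n^2}}.$$
The first three terms are $\lesssim R+R'$, because
$$\frac r\rho=2\sqrt{\frac{\lambda\log k}{\rho n}+\frac{2\lambda k^2\log n}{\rho n^2}}.$$
The last two have expectation $\lesssim R+R'$, by (2) and (4). This proves Theorem B. $\square$

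## 4. Consequences

**Proof of Theorem A.** Its hypotheses imply those of Theorem B. They also give $\min\{k\log n,\lambda\rho n\}\ge2\log n$, so $R'=O(R)$ when $\varepsilon=O(\log n)$. Finally, $\log k\le\rho n$ gives
$$\sqrt{\frac{\lambda\log k}{\rho n}}\le\sqrt[4]{\frac{\lambda^2\log k}{\rho n}}.$$
Markov's inequality now yields (1). $\square$

The remaining observations are not needed for either theorem.

**Consistency for any diverging average degree.** Fix $W$, $\varepsilon$ and $\lambda\ge4\Lambda$. Suppose that $\rho n\to\infty$ and $k\to\infty$, with $\log k=o(\rho n)$ and $k^2\log n=o(n)$. Then $\mathbb E\,\delta_2(W,\hat W)\to0$.

Indeed, $R+R'\to0$, so it suffices to show that $\alpha_k\to0$ and $\mathbb E\gamma_n\to0$. For continuous $W$, this follows from uniform continuity and the Glivenko–Cantelli theorem, after sorting the $x_i$. In general, replace $W$ by a continuous $V$ with values in $[0,\Lambda]$. This changes $\alpha_k$ by at most $\|W-V\|$ and $\mathbb E\gamma_n$ by at most $2\|W-V\|+\Lambda/\sqrt n$, and $\|W-V\|$ can be made arbitrarily small.

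**Large $\varepsilon$.** Under the other hypotheses of Theorem A, the deduction above gives (1) for all $\varepsilon\le\min\{k\log n,\lambda\rho n\}$. If $\lambda$ is bounded and $k\le\sqrt n$, it gives (1) for every $\varepsilon>0$. In that case $\sqrt{k/n}\le n^{-1/4}$ and $k^2\log n\le2n\log k$, so the fourth root in (1) absorbs $R'$.

Some restriction is necessary. Take
$$W\equiv1,\qquad\rho=\tfrac12,\qquad\lambda=8,\qquad k=n/2,\qquad\varepsilon=n^2,$$
with $n$ a large multiple of $4$. All the other hypotheses of Theorem A hold, and the right side of (1) tends to zero. So (1) would imply $\|M-\frac12\|\to0$, and hence $\|A-M\|^2\to\frac14$, in probability.

Now fix a pairing $\pi$ of the vertices, and let $B$ consist of the $2\times2$ block averages of $A$. The law of large numbers gives $\|A-B_\pi\|^2\to\frac3{16}$. On $\mathcal G$, whose probability tends to one, we have $B\in\mathcal B_\mu$, $T=0$ and $t=o(1)$. So (9) gives $\|A-M\|^2\le\frac3{16}+o_P(1)$, a contradiction.

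## References

1. C. Borgs, J. Chayes, A. Smith. Private graphon estimation for sparse graphs. *NIPS 2015*. arXiv:1506.06162 (numbering refers to this version).
2. C. Borgs, J. Chayes, A. Smith, I. Zadik. Revealing network structure, confidentially: improved rates for node-private graphon estimation. *FOCS 2018*. arXiv:1810.02183.
3. O. Klopp, A. Tsybakov, N. Verzelen. Oracle inequalities for network models and sparse graphon estimation. *Annals of Statistics* 45 (2017). arXiv:1507.04118.
4. H. Chen, J. Ding, T. d'Orsi, Y. Hua, C.-H. Liu, D. Steurer. Private graphon estimation via sum-of-squares. *STOC 2024*. arXiv:2403.12213.
5. C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. *TCC 2006*.
6. F. McSherry, K. Talwar. Mechanism design via differential privacy. *FOCS 2007*.
7. S. Kasiviswanathan, K. Nissim, S. Raskhodnikova, A. Smith. Analyzing graphs with node differential privacy. *TCC 2013*.
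8. S. van de Geer. *Empirical Processes in M-Estimation*. Cambridge University Press, 2000.
9. E. Donier-Meroz, A. Dalalyan, F. Kramarz, P. Choné, X. D'Haultfoeuille. Graphon estimation in bipartite graphs with observable edge labels and unobservable node labels. arXiv:2304.03590.
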